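# A short proof of the Decrouez–Grabchak–Paris bound on mean occupancy probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decrouez, Grabchak and Paris bounded the mean occupancy probabilities of any discrete distribution in terms of its counting function. We prove their theorem in a few lines, by summing a one-variable inequality over the alphabet. The proof needs neither Stirling's formula nor a decomposition into scales. It also replaces their factor $2^{r+1}$ by $r+1$, which is optimal. The same method proves their two companion bounds.

## 1. Known and new results

Let $P=(p_a)$ be a probability distribution on a finite or countable alphabet, and draw $n\ge1$ independent letters from $P$. For $0\le r\le n$, the *occupancy probability* $M_{n,r}$ is the total $P$-mass of the letters drawn exactly $r$ times. Write

$$
\nu(u)=\#\{a:p_a\ge u\},\qquad p_\star=\max_a p_a .
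$$

The function $\nu$ is the *counting function* of $P$. Its use in occupancy asymptotics goes back to Karlin [6]; see the survey [3].

For the missing mass $M_{n,0}$, finite-sample bounds on the mean were given by Ohannessian and Dahleh [7] and by Berend and Kontorovich [1]. For general $r$, the main theorem of Decrouez, Grabchak and Paris is the following.

**Theorem A** ([2, Theorem 2.1]). *Let $c(0)=1/e$, and let $c(r)=e(r+1)/\sqrt\pi$ for $r\ge1$. For all $0\le r\le n-1$ and $0\le\varepsilon\le1$,*

$$
\mathbb E M_{n,r}\le \frac{c(r)\,\nu(\varepsilon)}{n}
+2^{r+1}\binom nr\int_0^\varepsilon \nu\Big(\frac u2\Big)\,u^r\Big(1-\frac u2\Big)^{n-r}du. \tag{1}
$$

*Moreover, for all $0\le\varepsilon\le1$,*

$$
\mathbb E M_{n,n}\le p_\star^{\,n+1}\nu(\varepsilon)+\varepsilon^n. \tag{2}
$$

The only proof I know of is the original one. The later extension to regime-switching models [5] quotes (1) as a lemma. The original proof separates the heavy letters ($p_a\ge\varepsilon$) from the light ones ($p_a<\varepsilon$), and then has two main parts.

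- For the heavy letters, it computes the maximum of $p^{r+1}(1-p)^{n-r}$. It then applies Robbins's form of Stirling's formula to three factorials and estimates the resulting expression.
- It divides the light letters into infinitely many geometric shells. It bounds each shell by endpoint values and compares the resulting series with an integral.

We keep the split at $\varepsilon$ and remove both of these parts. Fix $n$ and $r$, and put (with $0^0=1$)

$$
b(u)=\binom nr u^r(1-u)^{n-r},\qquad m=\max_{0\le p\le1}p\,b(p).
$$

**Theorem 1.** *For all $0\le r\le n$ and $0\le\varepsilon\le1$,*

$$
\mathbb E M_{n,r}\le m\,\nu(\varepsilon)+(r+1)\int_0^\varepsilon\nu(u)\,b(u)\,du. \tag{3}
$$

*Here $m\le\frac{r+1}{n+1}$, and $m\le\frac1{en}$ when $r=0$.*

The new contributions are the short proof, the sharper inequality (3), and the optimality of its constants. The first term of (3) is at most the first term of (1). The second is at most $(r+1)/2^{r+1}$ times the second term of (1).

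Section 2 contains the whole proof of Theorems 1 and A, and it uses no cited result. Sections 3 and 4 are supplements.

The ingredients are classical. Exchanging a sum over letters for an integral against $\nu$ is standard in the asymptotic theory [3, 6]. The binomial identity used to bound $m$ is the one behind the Good–Turing formula [4]. The bound $1/(en)$ appears in [1], and the one-line argument for (2) is that of [2].

## 2. The proof

**Proof of Theorem 1.** The letter $a$ is drawn exactly $r$ times with probability $b(p_a)$, so

$$
\mathbb E M_{n,r}=\sum_a p_a\,b(p_a).
$$

The heavy letters contribute at most $m\,\nu(\varepsilon)$. For the light letters, use

$$
p\,b(p)=(r+1)\binom nr\int_0^p u^r(1-p)^{n-r}\,du\ \le\ (r+1)\int_0^p b(u)\,du. \tag{4}
$$

Their intervals $(0,p_a]$ lie in $(0,\varepsilon)$, and each point $u$ belongs to at most $\nu(u)$ of them. Summing (4) under the integral sign, which is allowed because all terms are nonnegative, gives (3).

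Finally, a binomial probability is at most $1$, so

$$
p\,b(p)=\frac{r+1}{n+1}\binom{n+1}{r+1}p^{r+1}(1-p)^{n-r}\le\frac{r+1}{n+1}.
$$

When $r=0$, we also have $p\,b(p)\le pe^{-np}\le 1/(en)$. ∎

**Proof of Theorem A.** To obtain (1), insert into (3) the inequalities

$$
m\le \frac{c(r)}n,\qquad r+1\le2^{r+1},\qquad \nu(u)\le\nu\Big(\frac u2\Big),\qquad 1-u\le1-\frac u2 .
$$

To obtain (2), sum $p_a^{n+1}\le p_\star^{\,n+1}\mathbf 1\{p_a\ge\varepsilon\}+\varepsilon^np_a$ over $a$. ∎

**Remark.** In [2, Remark 2.1] it is noted that, for any $q>1$, inequality (1) holds with $u/q$ in place of $u/2$ and $q^{r+1}/(q-1)$ in place of $2^{r+1}$. Inequality (3) implies all these variants too, because

$$
r+1\le1+q+\dots+q^r<\frac{q^{r+1}}{q-1}.
$$

## 3. The constants are optimal

**Proposition 2.** *Fix $n\ge1$ and $0\le r\le n$. Suppose that $A,B\in[0,\infty)$ satisfy*

$$
\mathbb E M_{n,r}\le A\,\nu(\varepsilon)+B\int_0^\varepsilon\nu(u)\,b(u)\,du
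$$

*for every finitely supported $P$ and every $\varepsilon\in(0,1]$. Then $B\ge r+1$. If $B=r+1$, then $A\ge m$.*

**Proof.** Let $I(x)=\int_0^xb(u)\,du$. As $x\to0$, both $x\,b(x)$ and $(r+1)I(x)$ have the expansion

$$
\binom nr x^{r+1}+O(x^{r+2}). \tag{5}
$$

Take $\varepsilon=1$, and let $P$ be uniform on $N\ge2$ letters. With $x=1/N$, the hypothesis reads $x\,b(x)\le B\,I(x)$. Letting $N\to\infty$ gives $B\ge r+1$.

Now let $B=r+1$, and fix $0<\varepsilon<p<1$. Take one letter of mass $p$ and $N$ letters of mass $x=(1-p)/N$, with $N$ so large that $x<\varepsilon$. The hypothesis reads

$$
p\,b(p)\le A+(r+1)I(\varepsilon)+N\big[(r+1)I(x)-x\,b(x)\big].
$$

By (5), the last term tends to $0$ as $N\to\infty$. Letting $\varepsilon\to0$ then gives $p\,b(p)\le A$ for all $p\in(0,1)$. By continuity, $m\le A$. ∎

The improvement carries over to the principal application in [2]. Suppose that $\nu(u)\le u^{-\alpha}\ell(1/u)$ on $(0,1]$, where $\ell$ is nonincreasing, $0\le\alpha\le1$ and $\alpha<r+1$. Taking $\varepsilon=1/n$ in (3) and using $b(u)\le(nu)^r/r!$ gives

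$$
\mathbb E M_{n,r}\le\Big(c(r)+\frac{r+1}{r!\,(r+1-\alpha)}\Big)\,n^{\alpha-1}\ell(n).
$$

The second summand in this constant tends to zero as $r\to\infty$. Its counterpart in [2, Corollary 2.2] grows exponentially in $r$.

## 4. The two companion bounds

The other two general counting-function bounds of [2] involve

$$
\kappa_+(t)=\sup_{0<u\le t}\frac{\nu(u/2)}{\nu(u)}\ge1,\qquad
\kappa_-(t)=\sup_{0<u\le t}\frac{\nu(u)}{\nu(u/2)}\le1 .
$$

We omit ratios $0/0$ from the suprema. We set $x/0=\infty$ for $x>0$, and $0\cdot\infty=0$.

**Theorem B** ([2, Theorems 2.2 and 2.3]). *For $0\le r\le n-1$ and $0<\varepsilon\le1/2$,*

$$
\mathbb E M_{n,r}\le\frac{c(r)\nu(\varepsilon)}n+2^{r+1}\binom nr\int_0^\varepsilon\big(\kappa_+(2u)-1\big)\,\nu(u)\,u^r\Big(1-\frac u2\Big)^{n-r}du
$$

*and*

$$
\mathbb E M_{n,r}\ge\binom nr\nu(\varepsilon)\,\varepsilon^{r+1}(1-p_\star)^{n-r}+2^{-r}\binom nr\int_0^\varepsilon\big(1-\kappa_-(2u)\big)\,\nu(u)\,u^r(1-2u)^{n-r}du .
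$$

In [2], each of these requires another calculation over shells. Here it is enough to change the interval attached to each letter.

**Proof.** Each of the $\nu(\varepsilon)$ heavy letters contributes between $\binom nr\varepsilon^{r+1}(1-p_\star)^{n-r}$ and $c(r)/n$. This accounts for the first term of each bound.

For $0<p<\varepsilon$, we have

$$
2^{-r}\int_p^{\min(2p,\varepsilon)}b(u)\,du\ \le\ p\,b(p)\ \le\ 2(r+1)\int_{p/2}^pb(u)\,du .
$$

The left inequality holds because its interval has length at most $p$, and $b(u)\le2^rb(p)$ there. The right inequality follows as in (4), since $\int_0^pu^r\,du\le2\int_{p/2}^pu^r\,du$.

Take both intervals open on the left and closed on the right. A point $u\in(0,\varepsilon)$ lies in the first exactly when $u/2\le p<u$, a condition that forces $p<\varepsilon$. It lies in the second exactly when $u\le p<2u$. Summing over the light letters therefore gives

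$$
2^{-r}\int_0^\varepsilon\big[\nu(u/2)-\nu(u)\big]b(u)\,du
\ \le\sum_{a:\,p_a<\varepsilon}p_a\,b(p_a)\ \le\
2(r+1)\int_0^\varepsilon\big[\nu(u)-\nu(2u)\big]b(u)\,du. \tag{6}
$$

The definitions of $\kappa_\pm$ and the monotonicity of $\nu$ give

$$
\nu(u/2)-\nu(u)\ \ge\ \big(1-\kappa_-(2u)\big)\nu(u/2)\ \ge\ \big(1-\kappa_-(2u)\big)\nu(u)
$$

and, when $\kappa_+(2u)<\infty$,

$$
\nu(u)-\nu(2u)\ \le\ \big(\kappa_+(2u)-1\big)\nu(2u)\ \le\ \big(\kappa_+(2u)-1\big)\nu(u).
$$

When $\kappa_+(2u)=\infty$, the inequality between the outer terms of the last display is trivial. Insert these estimates into (6), and use $2(r+1)\le2^{r+1}$ and $0\le1-2u\le1-u\le1-u/2$. ∎

Integrals of the difference $\nu(u/2)-\nu(u)$, as in (6), are familiar from the study of the variance of the number of occupied boxes [3, equation (15)].
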